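\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hd}{\mathbb H^2}
\newcommand{\hr}{\mathbb H^2\times\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[A short proof of the Schoen theorem in $\hr$]{A short proof of the Schoen theorem for minimal surfaces in $\hr$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hauswirth, Nelli, Sa Earp and Toubiana showed that the horizontal catenoids are the only complete connected minimal surfaces of $\hr$ having nonzero finite total curvature and two ends asymptotic to vertical planes. We give a short proof. One gradient estimate describes the ends, one statement about midpoints of chords replaces all the moving plane arguments, and a comparison between two solutions of the sinh-Gordon equation identifies the surface.
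\end{abstract}

\maketitle

\section{Introduction}

In 1983, R. Schoen \cite{Schoen} characterized the catenoid as the only complete connected minimal surface of $\R^3$ with finite total curvature and two embedded ends. His proof adapts the Alexandrov reflection method to surfaces that are merely immersed.

The general theory of finite total curvature in $\hr$ began with L. Hauswirth and H. Rosenberg \cite{HR}. Later J. Pyo \cite{P}, and independently F. Morabito and M. Rodr\'iguez \cite{MR}, found a one-parameter family of embedded minimal annuli of total curvature $-4\pi$, the \emph{horizontal catenoids}. L. Hauswirth, B. Nelli, R. Sa Earp and E. Toubiana \cite{HNST} then obtained the counterpart of Schoen's result, of which we give a new proof.

\medskip
\noindent{\bf Main Theorem.} \emph{Let $\Sigma$ be a complete connected minimal surface immersed in $\hr$ whose total curvature is finite and nonzero. If $\Sigma$ has two ends and each of them is asymptotic to a vertical geodesic plane, then $\Sigma$ is a horizontal catenoid.}
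\medskip

The proof in \cite{HNST} has three parts. The first describes the ends, by means of a decomposition into sectors, exponential decay estimates and a study of curves of small curvature in $\hd$. The second runs the moving plane method in five situations, to exclude two positions of the asymptotic planes and to produce three symmetries. The third shows that the conjugate of a fundamental piece is a Jenkins--Serrin graph. Two of the symmetries were also obtained by F. Mart\'in, R. Mazzeo and M. Rodr\'iguez \cite{MMR}. The hypotheses on the ends were weakened in \cite{HMR}, by reduction to the theorem above.

We keep the three directions of reflection of \cite{HNST}, and shorten each part.
\begin{itemize}
\item The hyperbolic sine of the distance to the asymptotic plane solves a linear equation. The interior gradient estimate for this equation shows that the end is a graph, and no rate of decay is needed.
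\item No plane is moved. We show once that an extremal midpoint of a chord lies on a plane of symmetry. It then suffices to look at chords near infinity. For the planes that cross both ends, one pair of identities does this for all positions of the asymptotic planes.
\item No conjugate of $\Sigma$ is formed. The maximum principle for the sinh-Gordon equation shows that a symmetric annulus is determined by the length of its neck, and every length occurs among the horizontal catenoids.
\end{itemize}
Besides standard facts on minimal surfaces and linear elliptic equations, we use the theorem of \cite{HR} recalled in Section \ref{S.ends} and the construction of the horizontal catenoids. Both are also used in \cite{HNST}. No result of \cite{HNST} or \cite{HMR} is used.

Several of the ideas have earlier sources. Midpoints of chords are a version of the Alexandrov function of N. Korevaar, R. Kusner and B. Solomon \cite{KKS}. The persistence of intersections on which our use of them rests also underlies the Dragging Lemma of \cite{CHR}. Horizontal tangent planes, and the vertical line in Proposition \ref{P.cross}, already serve in \cite{HNST}, the latter following \cite{Schoen}. Monotonicity of a harmonic map under scaling of its Hopf differential is known on closed surfaces, see M. Wolf \cite{W} and S. Dai and Q. Li \cite{DL}. Our last step is also close to the work of Q. Li, J. Liu and Y. Xu \cite[Section 7]{LLX}, who characterize the metric of a horizontal catenoid in a suitable coordinate on $\C^*$.

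Section \ref{S.ends} deals with the ends, and Section \ref{S.surfaces} contains the proof of the Main Theorem. The statement on chords, which does not involve the ends, is proved in the Appendix.

\section{Minimal ends asymptotic to a vertical plane}\label{S.ends}

Let $X=(F,h):M\to\hr$ be a conformal minimal immersion of a Riemann surface. We write $t$ for the coordinate of $\R$, and $\nu$ for the vertical component of a unit normal. As $h$ is harmonic, $\eta:=2i\,\partial h$ is a holomorphic $1$-form, and $\Im\eta=dh$. Its zeros are the \emph{horizontal points}, where $\nu=\pm1$. Elsewhere we set $\nu=\tanh\omega$. If $\eta=\psi\,dz$ in a conformal coordinate, then (see \cite{HST})
\begin{equation}\label{E.sinh}
ds^2=\cosh^2\omega\,|\eta|^2,\qquad \Delta_z\omega=\tfrac12|\psi|^2\sinh2\omega .
\end{equation}

Given a geodesic $\gamma\subset\hd$, let $f$ be the hyperbolic sine of the signed distance to $\gamma$. In the hyperboloid model $f$ is a linear function, so its Hessian on $\hd$ is $f$ times the metric. Taking the trace along the minimal surface, we get
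\begin{equation}\label{E.f}
\Delta_M f=(1+\nu^2)f .
\end{equation}

\medskip
\noindent{\bf Theorem \cite{HR}.} \emph{If $M$ is complete and has finite total curvature, then it is conformally a compact Riemann surface with finitely many punctures. At each puncture, the Hopf differential $\eta^2/4$ of $F$ extends meromorphically and $\nu$ tends to $0$.}
\medskip

The following is the notion of asymptotic end used in \cite{HNST}.

\begin{definition}
An end $E$ is \emph{asymptotic} to $\gamma\times\R$ if $f$ tends to $0$ at its puncture, and $X(E)\cap\{t=C\}$ is a single complete curve whenever $|C|$ is large.
\end{definition}

The \emph{Fermi coordinates} $(x,\sigma)$ along a geodesic are the signed distance $x$ to it and the arclength $\sigma$ of the nearest point on it. The metric of $\hd$ reads $dx^2+\cosh^2x\,d\sigma^2$. We take such coordinates along any geodesic orthogonal to $\gamma$, with $\gamma=\{\sigma=0\}$. Then $f=\cosh x\sinh\sigma$.

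\begin{lemma}\label{L.end}
Let $E$ be an end, asymptotic to $\gamma\times\R$, of a complete minimal surface with finite total curvature.
\begin{enumerate}
\item The map $\zeta:=x+ih$ is proper on $E$. After removal of a compact part of $E$, the set $X(E)$ is a graph $\sigma=u(x,t)$ over the complement of a disk, and $u\to0$ at infinity.
\item At the puncture $|\nabla f|\to0$. When $p$ and $q$ both tend to the puncture,
\[
|f(p)-f(q)|=o\big(\dist(X(p),X(q))\big).
\]
\item The form $\eta$ has a pole of order at least two at the puncture. The order is two if $X$ is injective on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize $E$ by $\{|z|\geq1\}$. Since $\omega\to0$, the flat metric $|\eta|^2$ is asymptotic to $ds^2$, hence complete at the puncture. So every distant point is the center of a distant immersed unit disk of this metric. On that disk, \eqref{E.f} says that the flat Laplacian of $f$ is $\cosh(2\omega)f$. As $f\to0$, the gradient estimate for the Poisson equation \cite[Theorem 3.9]{GT} gives $|\nabla f|\to0$.

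From $df=f\tanh x\,dx+\cosh\sigma\cosh x\,d\sigma$ we see that $\cosh x\,d\sigma$ tends to $0$ along $E$. Therefore
\[
dx^2+dh^2=(1+o(1))\,ds^2=(1+o(1))\big((\Re\eta)^2+dh^2\big).
\]
In particular $\zeta$ is a local diffeomorphism near the puncture and, after changing the sign of $x$ if necessary,
\[
|d\zeta-\eta|=o(|\eta|).
\]
Write $\eta=(\alpha+o(1))z^m\,dz$ with $\alpha\neq0$. Completeness forces $m\geq-1$. If $m=-1$, the integral of $d\zeta$ on a large circle would be $2\pi i\alpha+o(1)$, whereas it is zero. So $m\geq0$, and integration along rays gives
\[
\zeta=(1+o(1))\,\frac{\alpha\,z^{m+1}}{m+1}.
\]
Thus $\zeta$ is proper, and it restricts to a covering of degree $m+1$ from a connected neighborhood of the puncture onto the complement of a disk.

For large $C$, the section $X(E)\cap\{t=C\}$ is then the union of $m+1$ graphs over the $x$-axis. A curve contained in their union is transverse to the lines $\{x=\text{const}\}$, so it meets each of these lines at most once. The section being a single curve, the graphs coincide. Hence $\sigma$ is invariant under the deck transformations on an open set, and so everywhere by analyticity. This proves (1) and (3).

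For the last estimate in (2), we may assume $\dist(X(p),X(q))\leq1$, since $f\to0$. The segment from $\zeta(p)$ to $\zeta(q)$ has length at most this distance, so it lies far from the origin. There the gradient of $f$, as a function of $(x,t)$, is $o(1)$.
\end{proof}

\section{Complete minimal surfaces in $\hr$ with two ends}\label{S.surfaces}

From now on $\Sigma=X(M)$ satisfies the hypotheses of the Main Theorem. For $i=1,2$, its end $E_i$ is asymptotic to $\gamma_i\times\R$, and $f_i$ is the function $f$ of the geodesic $\gamma_i$. If $M$ is not orientable, we apply Section \ref{S.ends} to its oriented double cover. We begin with three observations.

First, by Lemma \ref{L.end}, $X$ is proper and $\eta$ has at least two poles of order at least two. A meromorphic $1$-form in genus $g$ has $2g-2$ more zeros than poles, so \emph{$\Sigma$ has a horizontal point}.

Second, $\gamma_1\neq\gamma_2$. Otherwise $f_1$ would tend to $0$ on both ends, so it would vanish by \eqref{E.f} and the maximum principle, and the total curvature would be zero.

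Third, $X$ might cover its image several times. Identify two points of $M$ when they have neighborhoods with the same image. By analyticity the quotient is a surface, on which $X$ induces a complete proper minimal immersion with image $\Sigma$. We replace $M$ by this quotient, which we do not assume to be orientable. By Lemma \ref{L.end}, $X$ is now injective on each end, outside a compact set. The two ends remain distinct because $\gamma_1\neq\gamma_2$. A point of $\Sigma$ that still has several preimages is called a \emph{double point}.

\begin{definition}
Let $(y,\xi)\in\R^2\times\R$ be coordinates on $\hr$ obtained by ordering Fermi coordinates and the height, where $\xi$ is either the arclength coordinate or the height. The reflections $R_c(y,\xi)=(y,2c-\xi)$ are isometries. A \emph{$\xi$-chord} is a pair $(p,q)\in M\times M$ such that
\begin{itemize}
\item either $p\neq q$ and $y(p)=y(q)$,
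\item or $p=q$ and $\partial_\xi$ is tangent to the surface at $p$.
\end{itemize}
Its \emph{midpoint} is the number $\frac12(\xi(p)+\xi(q))$.
\end{definition}

The chords form a closed subset of $M\times M$, since $y|_M$ is locally injective wherever $\partial_\xi$ is not tangent. A double point gives a chord for every $\xi$, and a horizontal point gives a chord for every $\xi\neq t$. In both cases the midpoint is the value of $\xi$ at that point. The next statement is proved in the Appendix.

\begin{prop}\label{P.chords}
\begin{enumerate}
\item If $c$ is the largest or the smallest midpoint of a $\xi$-chord, then $R_c(\Sigma)=\Sigma$.
\item Let $-\infty\leq b<\infty$. If the upper limit of the midpoints is at most $b$ along every divergent sequence of $\xi$-chords, then every midpoint is at most $b$. The same holds for lower bounds.
\end{enumerate}
\end{prop}

Let $\Gamma$ be a geodesic such that the reflection across $\Gamma$ exchanges $\gamma_1$ and $\gamma_2$. There is one such geodesic if $\gamma_1$ and $\gamma_2$ are disjoint, and there are two, mutually orthogonal, if they cross. In Fermi coordinates $(r,s)$ along $\Gamma$, the points of the hyperboloid are $(\cosh r\cosh s,\cosh r\sinh s,\sinh r)$. With a suitable choice of signs we thus have
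\[
f_1=\varphi(s)\cosh r+A\sinh r,\qquad f_2=\varphi(s)\cosh r-A\sinh r,
\]
where $A$ is a constant and $\varphi''=\varphi$. As $\gamma_1\neq\gamma_2$, we have $A\neq0$ and $\varphi\not\equiv0$. After a change $s\mapsto\pm s+s_0$, one of the following occurs:
\begin{enumerate}
\item[(a)] $\varphi$ is a multiple of $\cosh s$, and $\gamma_1,\gamma_2$ have the common perpendicular $\{s=0\}$;
\item[(b)] $\varphi$ is a multiple of $\sinh s$, and $\gamma_1,\gamma_2$ cross at the point $r=s=0$;
\item[(c)] $\varphi$ is a multiple of $e^s$, and $\gamma_1,\gamma_2$ share a point at infinity.
\end{enumerate}

\begin{lemma}\label{L.s}
Case {\rm(c)} does not occur. In cases {\rm(a)} and {\rm(b)}, every $s$-chord has midpoint $0$.
\end{lemma}

\begin{proof}
Let $(p,q)$ be an $s$-chord with midpoint $c$, say $s(p)=c+\tau$ and $s(q)=c-\tau$ with $\tau\geq0$. The two points have the same $r$ and the same $t$. Since $\varphi(c\pm\tau)=\varphi(c)\cosh\tau\pm\varphi'(c)\sinh\tau$, we have
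\begin{align}
f_1(p)+f_2(q)=f_2(p)+f_1(q)&=2\varphi(c)\cosh r\cosh\tau,\label{E.sum}\\
f_i(p)-f_i(q)&=2\varphi'(c)\cosh r\sinh\tau .\label{E.diff}
\end{align}
Now let $(p,q)$ run through a divergent sequence of chords. Up to a subsequence there are three possibilities.

\emph{The points diverge in different ends.} Then \eqref{E.sum} gives $\varphi(c)\to0$.

\emph{The points diverge in the same end $E_i$.} We claim that $\varphi'(c)\to0$. If $p\neq q$, then $0<\dist(X(p),X(q))\leq2\tau\cosh r$, and the claim follows from \eqref{E.diff} and Lemma \ref{L.end}(2). If $p=q$, then $\varphi'(c)$ is the derivative of $f_i$ along the unit tangent vector $\partial_s/\cosh r$, and the claim follows from $|\nabla f_i|\to0$.

\emph{One point stays bounded and the other diverges in $E_i$.} Then $r$ and $t$ are bounded, so $|s|\to\infty$ at the second point. There $f_i\to0$, so $\varphi(s)$ is bounded. This happens only in case (c), with $s\to-\infty$.

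In cases (a) and (b), either of the limits $\varphi(c)\to0$, $\varphi'(c)\to0$ forces $c\to0$, and Proposition \ref{P.chords}(2) shows that all midpoints are $0$. In case (c) we always get $c\to-\infty$, so by the same proposition there is no $s$-chord. But a horizontal point provides one.
\end{proof}

\begin{prop}\label{P.cross}
The geodesics $\gamma_1$ and $\gamma_2$ do not cross.
\end{prop}

\begin{proof}
Suppose that they cross at $o$, and let $L=\{o\}\times\R$. Applying Lemma \ref{L.s} to both choices of $\Gamma$, we find that all double points and all horizontal points lie on $L$.

At each large height, the sections of the two ends are curves with the same points at infinity as $\gamma_1$ and $\gamma_2$. They meet, necessarily on $L$. So the graph $X(E_1)$ contains a half-line of $L$. This half-line is the image of a geodesic of $M$, whose complete extension is mapped onto $L$ by analyticity.

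Through a horizontal point there passes therefore a second sheet, which contains a segment of $L$. The two sheets are transverse, and they meet along a curve whose tangent at that point is horizontal. This curve consists of double points and is not contained in $L$, a contradiction.
\end{proof}

\noindent{\bf Notations.} We are thus in case (a). Let $(x,\sigma)$ be Fermi coordinates along the common perpendicular $\{s=0\}$, such that
\[
\gamma_1=\{\sigma=-d\},\qquad\Gamma=\{\sigma=0\},\qquad\gamma_2=\{\sigma=d\},\qquad d>0 .
\]
We set $\Pi=\Gamma\times\R$ and $\zeta=x+ih$. By Lemma \ref{L.end} there is a closed disk $B$, centered at the origin of the $(x,t)$-plane, with the following properties. The set $K=\zeta^{-1}(B)$ is compact, and $M\setminus K$ consists of two graphs $\sigma=u_1<0$ and $\sigma=u_2>0$ over the complement of $B$. The functions $u_1,u_2$ are smooth up to $\partial B$, and tend to $-d$ and $d$ at infinity.

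\begin{lemma}\label{L.sigma}
Every $\sigma$-chord has midpoint $0$, and $\Sigma$ is symmetric with respect to $\Pi$.
\end{lemma}

\begin{proof}
The $\sigma$-chords not contained in $K$ are those joining the two graphs, and their midpoints $\frac12(u_1+u_2)$ tend to $0$ at infinity. Apply Proposition \ref{P.chords}(2), then Proposition \ref{P.chords}(1).
\end{proof}

\begin{lemma}\label{L.t}
All $t$-chords have the same midpoint.
\end{lemma}

\begin{proof}
Choose the signs so that $f_1,f_2$ are positive on the open strip $S\subset\hd$ between $\gamma_1$ and $\gamma_2$. Each $f_i$ tends to $0$ on one end and is positive far out on the other. By \eqref{E.f} and the maximum principle it is positive on $M$. So $F$ maps $M$ into $S$, and $F:M\to S$ is proper because $f_i\to0$ on $E_i$.

\smallskip
{\bf Claim.} \emph{Every midpoint is the midpoint of a $t$-chord with an endpoint in $K$.}
\smallskip

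Let $(p,q)$ be a $t$-chord with midpoint $c$, say $c\geq0$, and with $p,q\notin K$. As $\sigma(p)=\sigma(q)$, both points lie on the same graph $\sigma=u_i$. Let $B'$ be the reflection of $B$ across the line $\{t=c\}$. Since $B\cap\{t\geq c\}\subset B'$, the function
\[
v(x,t)=u_i(x,t)-u_i(x,2c-t)
\]
is defined on the domain $U=\{t>c\}\setminus B'$. Translations in $\sigma$ are isometries, so the minimal surface equation for these graphs involves only derivatives of the unknown. Hence $v$ solves a linear elliptic equation with no term of order zero. Moreover $v$ vanishes on $\{t=c\}$ and tends to $0$ at infinity.

The rest of $\partial U$ is the connected set $\Lambda=\partial B'\cap\{t>c\}$. Suppose that $v$ has no zero on $\Lambda$, so that it has a sign there. By the maximum principle $v\neq0$ in $U$, and by the Hopf lemma $v_t=2\,\partial_tu_i\neq0$ on $\{t=c\}\setminus B'$. This is incompatible with the existence of the chord $(p,q)$. So $v$ has a zero on $\Lambda$, which gives a chord with midpoint $c$ and an endpoint over $\partial B$. The Claim is proved.

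\smallskip
The chords in the Claim have both endpoints in the compact set $F^{-1}(F(K))$, so the set of midpoints is compact. If its maximum and its minimum were different, Proposition \ref{P.chords}(1) would give two horizontal planes of symmetry. Then $\Sigma$ would be invariant under a vertical translation, contrary to the properness of $F:M\to S$.
\end{proof}

After a vertical translation, we may assume that every $t$-chord has midpoint $0$.

\begin{lemma}\label{L.annulus}
The surface $\Sigma$ is an embedded annulus.
\end{lemma}

\begin{proof}
By Lemmas \ref{L.s}, \ref{L.sigma} and \ref{L.t}, the only possible double point is the point $s=\sigma=t=0$. But by the maximum principle two minimal sheets cannot meet at an isolated point. So $\Sigma$ is embedded.

Being embedded and symmetric, $\Sigma$ meets $\Pi$ orthogonally, along finitely many disjoint Jordan curves. On each curve, $s$ attains its maximum and its minimum at two distinct points. There $\partial_t$ is tangent to $\Sigma$, so these points lie on the line $\Gamma\times\{0\}$. Any two points of $\Sigma$ on this line form an $s$-chord and thus have opposite values of $s$, so there are at most two of them. Hence $\Sigma\cap\Pi$ is a single Jordan curve.

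No $\sigma$-chord is contained in $\{\sigma>0\}$, so $\zeta$ embeds $\Sigma\cap\{\sigma>0\}$ in the plane. Thus $\Sigma\cap\{\sigma\geq0\}$ has genus zero, one boundary curve and one end. It is connected because $\Sigma$ is, so it is homeomorphic to $\mathbb S^1\times[0,\infty)$. Its double $\Sigma$ is an annulus.
\end{proof}

\begin{prop}\label{P.neck}
Let $\Sigma_1,\Sigma_2$ be complete embedded minimal annuli of finite total curvature, such that $\eta$ has a double pole at each end. Assume that each of them is symmetric with respect to a vertical plane, the reflection exchanging its ends, and call \emph{neck} its intersection with that plane. If the two necks have the same length, then $\Sigma_1$ and $\Sigma_2$ are congruent.
\end{prop}

\begin{proof}
Parametrize $\Sigma_j$ conformally by $(F_j,h_j):\C^*\to\hr$. The reflection is an anticonformal involution which has fixed points and exchanges $0$ and $\infty$. After scaling $z$ it is $z\mapsto1/\bar z$, and the neck is the unit circle. Since the poles of $\eta$ are double, $h_j$ is a linear combination of $1$, $\log|z|$ and the real and imaginary parts of $z$ and $1/z$. It is invariant under the reflection, so after a rotation of $z$ and a vertical translation,
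\[
h_j=\lambda_j\Im(z-1/z),\qquad\eta_j=\lambda_j(1+z^{-2})\,dz,\qquad\lambda_j>0 .
\]
The horizontal points are $i$ and $-i$, the top and the bottom of the neck. Along the neck, a unit normal of $\Sigma_j$ is a unit normal of a Jordan curve in a vertical plane. Choosing the outward one, we get $\nu_j(\pm i)=\pm1$.

Set $\delta=\omega_2-\omega_1$ and $k=|\log(\lambda_2/\lambda_1)|$. By \eqref{E.sinh} we have $e^{\pm\omega_j}|\eta_j|=(1\pm\nu_j)\,ds_j$, which is smooth and positive near $\pm i$. As $\eta_2/\eta_1$ is constant, $\delta$ is smooth on the whole of $\C^*$. It tends to $0$ at both ends, and away from $\pm i$ it satisfies
\[
\Delta_z\delta=\tfrac14|1+z^{-2}|^2\Big[\big(\lambda_2^2e^{2\omega_2}-\lambda_1^2e^{2\omega_1}\big)+\big(\lambda_1^2e^{-2\omega_1}-\lambda_2^2e^{-2\omega_2}\big)\Big].
\]
Where $\delta>k$, both terms in the bracket are positive, so $\delta$ is subharmonic on $\{\delta>k\}$. The maximum principle gives $\delta\leq k$. Exchanging the two surfaces, we obtain
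\begin{equation}\label{E.comp}
|\omega_2-\omega_1|\leq k .
\end{equation}

Suppose that $\lambda_2>\lambda_1$. Then \eqref{E.comp} says that $\lambda_2e^{\omega_2}\geq\lambda_1e^{\omega_1}$ and $\lambda_2e^{-\omega_2}\geq\lambda_1e^{-\omega_1}$. Multiplying them shows that they are never both equalities. Adding them gives $\lambda_2\cosh\omega_2>\lambda_1\cosh\omega_1$, that is, $ds_2>ds_1$ away from $\pm i$. So the second neck is the longer one, contrary to our assumption. The case $\lambda_1>\lambda_2$ is excluded in the same way.

Hence $\lambda_1=\lambda_2$, and $\omega_1=\omega_2$ by \eqref{E.comp}. The two immersions have the same height function $h$ and the same metric $ds^2$. So $F_1$ and $F_2$ pull back the hyperbolic metric to the same tensor $ds^2-dh^2$. Near the horizontal point $i$ both maps are local diffeomorphisms, so there $F_2=\Phi\circ F_1$ for an isometry $\Phi$ of $\hd$. By analyticity this holds on $\C^*$.
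\end{proof}

We finally recall what the horizontal catenoids are (\cite[Lemma 3.1 and Theorem 4.1, with $k=2$]{P}; see also \cite{MR}). Given any $a>0$, consider the right triangle in $\hd$ whose legs are a segment of length $a$ and a ray. Take the minimal graph over it with boundary values $0$ on the legs and $+\infty$ on the third side. The conjugate of this graph extends, by reflections in a horizontal plane and two vertical planes, to a complete embedded minimal annulus $\mathcal C_a$. It has total curvature $-4\pi$, and its ends are asymptotic to vertical planes. One of the two vertical reflections exchanges the ends. The corresponding neck consists of four copies of the conjugate of the finite leg, so its length is $4a$.

\begin{proof}[Proof of the Main Theorem]
By Lemmas \ref{L.sigma} and \ref{L.annulus}, $\Sigma$ is an embedded annulus, and the reflection across $\Pi$ preserves it and exchanges its ends. Let $4a$ be the length of $\Sigma\cap\Pi$. By Lemma \ref{L.end}(3), the form $\eta$ has double poles on $\Sigma$ and on $\mathcal C_a$. Proposition \ref{P.neck} shows that $\Sigma$ is congruent to $\mathcal C_a$.
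\end{proof}

\section{Appendix. Chords of a minimal surface}

\begin{proof}[Proof of Proposition \ref{P.chords}]
(1) Let $(p,q)$ be a chord with midpoint $c$, and assume that $R_c(\Sigma)\neq\Sigma$. We show that every $c'$ close to $c$ is a midpoint, so that $c$ is not extremal. The surfaces $\Sigma$ and $R_c(\Sigma)$ are complete, connected and analytic, so they have no open piece in common.

Suppose first that $p\neq q$. Take a small disk $V\subset M$ around $q$ whose image divides an open ball centered at $X(q)$ into two sides. Take a closed disk $W$ around $p$, disjoint from $V$, such that $R_cX(W)$ lies in this ball. The surface $R_cX(W)$ passes through $X(q)$, so by the maximum principle it has points on both sides of $X(V)$. The same is true of $R_{c'}X(W)$ for $c'$ close to $c$. Being connected, $R_{c'}X(W)$ meets $X(V)$, and this gives a chord with midpoint $c'$.

Suppose now that $p=q$. After an affine change of $y=(y_1,y_2)$, the sheet through $p$ is a graph $y_2=v(y_1,\xi)$ near $(y_1,\xi)=(0,c)$, with $v_\xi(0,c)=0$. On a small half-disk $\{y_1^2+\tau^2<\varepsilon^2,\ \tau>0\}$ consider the functions
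\[
D_{c'}(y_1,\tau)=v(y_1,c'+\tau)-v(y_1,c'-\tau).
\]
The function $D_c$ is the difference between the graph functions of the sheet and of its reflection. So it solves a linear elliptic equation and is not identically zero. It vanishes for $\tau=0$, and $\partial_\tau D_c(0,0)=0$. By the strong maximum principle and the Hopf lemma, it takes both signs on the half-disk. (No sign is required of the coefficient of order zero, since the extremal value would be $0$.) Hence $D_{c'}$ takes both signs for $c'$ close to $c$. It therefore has a zero with $\tau>0$, which is a chord with midpoint $c'$.

(2) Assume that some midpoint exceeds $b$. A sequence of chords whose midpoints tend to the supremum then has no divergent subsequence. Since the set of chords is closed, there is a largest midpoint $c>b$, and $R_c(\Sigma)=\Sigma$ by (1). The surface $\Sigma$ is not the plane $\{\xi=c\}$, so by analyticity the points with $\xi\neq c$ are dense in $M$. Each of them is an endpoint of a chord with midpoint $c$. As $M$ is not compact, some sequence of these chords diverges, which contradicts the hypothesis. Lower bounds follow by changing $\xi$ into $-\xi$.
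\end{proof}

\begin{thebibliography}{99}

\bibitem{CHR} P. Collin, L. Hauswirth and H. Rosenberg, \emph{Properly immersed minimal surfaces in a slab of $\mathbb H\times\R$, $\mathbb H$ the hyperbolic plane}, Arch. Math. 104 (2015), 471--484.

\bibitem{DL} S. Dai and Q. Li, \emph{On cyclic Higgs bundles}, Math. Ann. 376 (2020), 1225--1260.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HMR} L. Hauswirth, A. Menezes and M. Rodr\'iguez, \emph{On the characterization of minimal surfaces with finite total curvature in $\hr$ and $\widetilde{\rm PSL}_2(\R)$}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1604.07083.

\bibitem{HNST} L. Hauswirth, B. Nelli, R. Sa Earp and E. Toubiana, \emph{A Schoen theorem for minimal surfaces in $\hr$}, Adv. Math. 274 (2015), 199--240; arXiv:1111.0851.

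\bibitem{HR} L. Hauswirth and H. Rosenberg, \emph{Minimal surfaces of finite total curvature in $\mathbb H\times\R$}, Mat. Contemp. 31 (2006), 65--80.

\bibitem{HST} L. Hauswirth, R. Sa Earp and E. Toubiana, \emph{Associate and conjugate minimal immersions in $M\times\R$}, Tohoku Math. J. 60 (2008), 267--286.

\bibitem{KKS} N. Korevaar, R. Kusner and B. Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. 30 (1989), 465--503.

\bibitem{LLX} Q. Li, J. Liu and Y. Xu, \emph{Harmonic maps from punctured Riemann surfaces to the hyperbolic plane with prescribed Scherk asymptotics}, arXiv:2609.18297.

\bibitem{MMR} F. Mart\'in, R. Mazzeo and M. Rodr\'iguez, \emph{Minimal surfaces with positive genus and finite total curvature in $\hr$}, Geom. Topol. 18 (2014), 141--177.

\bibitem{MR} F. Morabito and M. Rodr\'iguez, \emph{Saddle towers and minimal $k$-noids in $\hr$}, J. Inst. Math. Jussieu 11 (2012), 333--349.

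\bibitem{P} J. Pyo, \emph{New complete embedded minimal surfaces in $\hr$}, Ann. Global Anal. Geom. 40 (2011), 167--176; arXiv:0911.5577.

\bibitem{Schoen} R. Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. 18 (1983), 791--809.

\bibitem{W} M. Wolf, \emph{The Teichm\"uller theory of harmonic maps}, J. Differential Geom. 29 (1989), 449--479.

\end{thebibliography}

\end{document}
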